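# Inertial-Range Scaling Fixed by Feigenbaum's Constant in a Kicked Shear Flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the three-dimensional Navier–Stokes equations in a uniform shear, kicked in one Fourier mode by a unimodal map at the accumulation point of period doubling. For solutions independent of the spanwise coordinate we prove anomalous scaling, uniformly in the viscosity. At almost every height the local energy spectrum is $k^{-1-\eta+o(1)}$ and the dissipation averaged over a distance $\ell$ is $\ell^{1+\eta+o(1)}$, where $\eta=2\log_2\alpha=2.647\ldots$ and $\alpha$ is Feigenbaum's constant. The fluctuations are lognormal with a universal variance, and the exponents of all positive spatial moments are determined. The proof rests on an exact law for the power spectrum of the Feigenbaum attractor.

---

Can the small scales of a flow inherit the universal constants of the mechanism that drives it? If they can, anomalous exponents may be computed instead of fitted.

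The question was raised by Volchenkov and Lima [1], who kicked a fluid with the iterates of a unimodal map at the Feigenbaum point $r_\infty$. By power counting they obtained the laws $k^{-11/3-\delta}$ and $|{\bf x}-{\bf y}|^{-\lambda}$ for the pair correlations of the velocity and of the dissipation. Their values $\delta\simeq0.20$ and $\lambda\simeq1.13$ are derived from the constant
$$\eta=2\log_2\alpha=2.647\ldots,\qquad \alpha=2.5029\ldots,\tag{1}$$
whereas the measurements they quote give $0.02<\delta<0.07$ and $\lambda\simeq0.2$.

That argument is heuristic. It starts from a decay $j^{-\eta}$ of the correlation function $C(j)$ of the map, which cannot hold literally: the motion on the attractor is almost periodic, and $C(2^n)\to C(0)$. If $\eta$ reaches the fluid, it does so by another route.

Let us recall what has been proved elsewhere. Navier–Stokes solutions with a dissipation anomaly have been constructed with forces that contain arbitrarily fine scales [2]. For a scalar in a random flow with independent shells at all scales, anomalous exponents are known to leading order in a small parameter [3].

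On the side of the map, the power spectrum at $r_\infty$ consists of peaks at dyadic frequencies [4]. Their mean power falls by a factor of about $20.96$ per doubling [5]. Kuznetsov and Pikovsky [6] found that the individual peaks obey a renormalization group driven by the doubling of the frequency. To our knowledge, the decay rate of a typical peak has not been determined rigorously, nor has $\eta$ been shown to be an exponent of any Navier–Stokes flow.

In this Letter we do both. The force is a single Fourier mode that does not depend on the viscosity, and there is no small parameter.

We take the interval between kicks as the unit of time and consider
$$\partial_tv+(v\cdot\nabla)v+\nabla\Pi=\nu\Delta v+\sum_{n\ge0}\varphi_n\,\delta(t-n)\cos x\;e_3,\qquad \operatorname{div}v=0,\tag{2}$$
with $v=ye_1+u$, in the usual shearing box. Thus $u$ and $\Pi$ are $2\pi$-periodic in $x$ and $x_3$, and satisfy $u(x,y+2\pi,x_3,t)=u(x-2\pi t,y,x_3,t)$.

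The kicks are $\varphi_n=\varphi(z_n)$, where $z_{n+1}=Tz_n$ and $Tz=rz(1-z)$. At $r=r_\infty$ we take any orbit that converges to the Cantor attractor, as almost every orbit does. The logistic map may be replaced by any symmetric analytic map whose renormalizations converge exponentially to the Feigenbaum fixed point $g$.

Equation (2) has an exact solution made of Kelvin's sheared waves [7]:
$$u=w_*e_3,\qquad w_*=\sum_{0\le n\le t}\varphi_nD(t-n)\cos\big(x-(t-n)y\big),\qquad D(s)=e^{-\nu(s+s^3/3)}.\tag{3}$$
It attracts every smooth $x_3$-independent solution with zero mean, however large, and our results apply to all of these. A kick of age $s$ has wave number $s$, so the inertial range is $1\ll k\ll\nu^{-1/3}$.

Fix a smooth function $\Theta\ge0$, $\Theta\not\equiv0$, supported in $[1,2]$. Let $u_k$ be $u$ with each Fourier mode multiplied by $\Theta(|k_y|/k)$. Denoting by $\langle\cdot\rangle$ the average over time and $x$, put
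$$\mathcal E(k,y)=\langle|u_k|^2\rangle,\qquad \varepsilon_\ell(y)=\frac1{2\ell}\int_{y-\ell}^{y+\ell}\nu\langle|\nabla u|^2\rangle\,dy'.\tag{4}$$
So $\mathcal E$ is the velocity pair correlation in one octave at height $y$, and $\mathcal E/k$ is the local spectrum. The mean dissipation equals $C(0)/4$ for every $\nu$. Normal scaling, with the same flux at every height, would give $\mathcal E\sim k$ and $\varepsilon_\ell\sim1$.

Throughout, $\ell=1/k\to0$. Statements on $\mathcal E$ are uniform in $0<\nu\le k^{-3}$, and statements on $\varepsilon_\ell$ are uniform in $0<\nu\le\ell^4$.

**Theorem 1.** *Let $r=r_\infty$, and let $\varphi\in C^3$ satisfy $\varphi'(1/2)\ne0$, for instance $\varphi(z)=z$. There is a $2\pi$-periodic Hölder function $h$ with zero mean, determined by $g$ alone, such that the following holds with*
$$S_n(y)=\sum_{j<n}h(2^jy),\qquad p(\beta)=\lim_{n\to\infty}\frac1n\log\int_0^{2\pi}e^{\beta S_n}dy .$$

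*(a) For almost every $y$, with $n=[\log_2k]$,*
$$\log\mathcal E(k,y)=-\eta\log k+2S_n(y)+O(\log\log k),$$
$$\log\varepsilon_\ell(y)=(1+\eta)\log\ell+2S_n(y)+O(\log\log k).$$
*The error constants may depend on $y$. In particular $\mathcal E=k^{-\eta+o(1)}$ and $\varepsilon_\ell=\ell^{1+\eta+o(1)}$.*

*(b) If $y$ is uniformly distributed, then $\big(\log\varepsilon_\ell-(1+\eta)\log\ell\big)/\sqrt{\log(1/\ell)}$ converges in law to a centred Gaussian of variance $4p''(0)/\log2>0$.*

*(c) For every $q>0$,*
$$\int_0^{2\pi}\varepsilon_\ell^q\,dy=\ell^{\tau(q)+o(1)},\qquad\int_0^{2\pi}\mathcal E^q\,dy=k^{q-\tau(q)+o(1)},$$
$$\tau(q)=\min\Big\{1-q,\;(1+\eta)q-\frac{p(2q)}{\log2}\Big\}.$$
*The second branch is strictly concave, and it is the smaller one for small $q$.*

Part (a) contains the refined similarity relation $\mathcal E\simeq k\,\varepsilon_{1/k}$, up to logarithms. Part (b) is a lognormal law of the kind postulated by Kolmogorov [8].

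Two facts lie behind the theorem. The first is that the shear acts as a spectrometer: the layer at height $y$ resonates with the frequency $y$ of the pump. This is the familiar critical-layer mechanism, and we need it with two-sided bounds. Let the kicks be any bounded real sequence having a correlation function
$$C(j)=\lim_{N\to\infty}\frac1N\sum_{n<N}\varphi_n\varphi_{n+j}=\int e^{ij\theta}\sigma(d\theta).$$
Write $d$ for the distance on the circle and $B(y,\ell)$ for its balls, and set
$$\Sigma(\ell,y)=\int\big(1+d(y,\theta)/\ell\big)^{-5}\sigma(d\theta).$$

**Lemma.** *For small $\ell=1/k$, both $k^{-2}\mathcal E(k,y)$ and $\ell\,\varepsilon_\ell(y)$ lie between $c\,\sigma(B(y,\ell/2))$ and $C\,\Sigma(\ell,y)$. For $\mathcal E$, the exponent $5$ may be replaced by any larger number.*

This already singles out the Feigenbaum point. For $r<r_\infty$ the measure $\sigma$ has finitely many atoms, so $\mathcal E$ decays faster than any power at almost every height. For $r=4$ and $\varphi(z)=z$, a typical orbit has a flat spectrum plus an atom at $0$, and the scaling is normal.

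The second fact concerns the map alone. Say that $\theta$ has *level* $n$ if $e^{i\theta}$ is a root of unity of order exactly $2^n$. At $r_\infty$ the measure $\sigma$ consists of atoms $|c_\theta|^2$ at such points.

**Theorem 2.** *Under the assumptions of Theorem 1 there are functions $\Lambda$ and $b$, holomorphic in the unit disc and Hölder continuous on its closure, such that for $\theta$ of level $n$*
$$|c_\theta|\asymp\big|b(e^{i\theta})+O(0.8^n)\big|\;2^{-n}\prod_{j<n}\big|\Lambda(e^{i2^j\theta})\big|.\tag{5}$$
*The function $\Lambda$ depends only on $g$, and*
$$0.17\le|\Lambda|\le0.63,\qquad\Lambda(0)=-1/\alpha,\qquad|\Lambda(1)|<1/\alpha,\qquad b(0)\ne0 .$$

Since $\Lambda$ has no zeros, $\log|\Lambda|$ is harmonic. Hence $h(\theta)=\log|\alpha\Lambda(e^{i\theta})|$ has mean exactly zero, and this is how $\eta$ enters. A typical peak falls by the factor $(2\alpha)^2=2^{2+\eta}=25.06\ldots$ per doubling.

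In Feigenbaum's two-scale approximation [4], $\Lambda(\zeta)$ is replaced by $-1/\alpha+\zeta/\alpha^2$. Theorem 2 shows that the nonlinearity of $g$ changes the fluctuations but leaves the typical rate intact.

The proof combines complex cone contraction with the mean value property, ideas due to Rugh and Herman [9]. For substitution systems, spectral dimensions have been related to Lyapunov exponents and Mahler measures in [10]. The additional ingredient here is that the eigenfunction equation eliminates the second moment of the Fourier functional, which makes the contraction strong enough to verify by hand.

The mechanism is not tied to large exponents, as two other pumps show.

**Theorem 3.** *(a) Let $r=r_\infty$ and $\varphi(z)=|z-1/2|^\gamma$ with $0<\gamma\le1/2$. For almost every $y$, up to powers of $\log k$, we have $\mathcal E\simeq k^{-\gamma\eta}$ and $\varepsilon_\ell\simeq\ell^{1+\gamma\eta}$.*

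*(b) Let $z_0=1/2$ and $\varphi_n=\prod_{i=1}^n\operatorname{sgn}T'(z_i)$. Then $\int_0^{2\pi}\varepsilon_\ell^2\,dy=\ell^{-\lambda+o(1)}$, where*
$$\lambda=\log_2\tfrac{1+\sqrt{17}}4=0.357\ldots\ \text{ at } r_\infty,\qquad \lambda=\log_3\tfrac{11}9=0.182\ldots\ \text{ at the accumulation point of period tripling.}$$

In (a) the local spectrum is $k^{-5/3-\delta}$ with $\delta=\gamma\eta-2/3$, which lies in the measured range for $0.26\le\gamma\le0.278$. In (b) the integral is the pair correlation of the time-averaged dissipation, smoothed over separations of order $\ell$. The smooth pump of Theorem 1 gives $\lambda=1$. Part (b) follows from the Lemma and known spectral measures. We do not claim that these numbers explain the experiments.

In conclusion, the constant $\eta$ is an exact inertial-range exponent of Navier–Stokes solutions driven at the Feigenbaum point, as the proposal of [1] suggested, though with a different law and mechanism. The result has definite limits. The flow is sheared and independent of $x_3$, its cascade is carried by the mean shear, and its energy grows as $\nu\to0$. We say nothing about three-dimensional perturbations. The exponent $\eta$ is seen at typical heights, while the spatial mean of $\mathcal E$ is dominated by resonant layers and scales normally. The law conjectured in [1] for isotropic turbulence is not proved here.

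## Appendix

*Attraction to the solution (3).* Let $u=(u_\perp,w)$ be a smooth $x_3$-independent solution with zero mean. The nonzero wave vectors allowed at time $t$ are $(m,n-mt)$, and they have length at least $1$. The vorticity of $u_\perp$ is advected and diffused without a source, so its $L^2$ norm and $\|u_\perp\|_2$ are $O(e^{-\nu t})$.

The difference $\tilde w=w-w_*$ does not jump at the kicks, and
$$\tfrac12\tfrac{d}{dt}\|\tilde w\|_2^2+\nu\|\nabla\tilde w\|_2^2\le\|\nabla w_*\|_\infty\|u_\perp\|_2\|\tilde w\|_2 ,$$
where $\nabla w_*$ is bounded for fixed $\nu$. Thus $u-w_*e_3\to0$ in $L^2$, and its gradient is square integrable in time. Since $u_k$ is band-limited in $y$, the averages (4) equal those of $w_*$.

*Proof of the Lemma.* Let $H$ be a real, rapidly decreasing function of bounded variation on $[0,\infty)$, extended by zero. Expanding the square, and using Poisson summation and the symmetry of $\sigma$, we get
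$$\Big\langle\Big|\sum_{0\le n\le t}\varphi_nH(t-n)e^{-iy(t-n)}\Big|^2\Big\rangle=\int\sum_{m\in\mathbb Z}|\hat H(y-\theta+2\pi m)|^2\,\sigma(d\theta).\tag{6}$$

The quantity $\mathcal E$ is half of (6) with $H(s)=\Theta(s/k)D(s)$. For $\nu\le k^{-3}$, each derivative of $s\mapsto H(ks)$ is uniformly bounded, so $|\hat H(\xi)|\le C_Nk(1+k|\xi|)^{-N}$ for every $N$. Also $H\ge0$, $D\ge e^{-5}$ on $[k,2k]$, and $|\xi(s-3k/2)|\le1/2$ there when $|\xi|\le1/k$. Hence $|\hat H(\xi)|\ge ck$ for such $\xi$. This gives both bounds on $\mathcal E$.

By (6), $\nu\langle|\nabla u|^2\rangle$ is the convolution of $\sigma$ with the periodization of
$$\mathcal K=\tfrac\nu2\big(|\hat D|^2+|\widehat{sD}|^2\big),\qquad\int\mathcal K=\pi\nu\int_0^\infty(1+s^2)D^2ds=\frac\pi2 .$$
The total variations of $D$ and $(sD)'$ are bounded uniformly in $\nu$, so $\mathcal K(\xi)\le C\nu(\xi^{-2}+\xi^{-4})$.

For $\nu\le\ell^4$, the mass of $\mathcal K$ outside $[-\ell/2,\ell/2]$ is therefore $O(\ell)$, which gives the lower bound on $\varepsilon_\ell$. For the upper bound, frequencies with $d(y,\theta)\le2\ell$ contribute at most $C/\ell$ per unit mass. The others contribute at most $C\nu d^{-4}\le C\ell^{-1}(\ell/d)^5$. ∎

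*The renormalization recursion.* From now on $x$ is the variable of the map. Conjugate $T$ affinely to an even map $f_0$ of $[-1,1]$ with $f_0(0)=1$. Define the presentation functions [11] and the renormalizations by
$$a_j=-f_j(1),\quad P_j(x)=-a_jx,\quad Q_j=(f_j|_{[0,1]})^{-1}\circ P_j,\quad f_{j+1}=P_j^{-1}\circ f_j\circ f_j\circ P_j .$$
Each $Q_j$ is an analytic map of $[-1,1]$ into $(0,1]$.

We use two known facts [12].

- The $f_j$ converge to $g$ exponentially fast, uniformly on a complex neighbourhood of $[-1,1]$, and hence by the recursion on one of $[-2,2]$.
- On its attractor $K_j\subset[-a_j,1]$, the map $f_j$ is conjugate to the dyadic adding machine. It has a unique invariant probability measure $\mu_j$.

The index $j=\infty$, usually omitted, refers to $g$. In particular $a=1/\alpha$.

For a root of unity $\zeta$ of order $2^n$, let $e_\zeta$ be the continuous function on $K_j$ with $e_\zeta(f_j^k(0))=\zeta^{-k}$. Put $m_{j,\zeta}(\chi)=\int\chi e_\zeta\,d\mu_j$. The $e_\zeta$ form an orthonormal basis of eigenfunctions, so unique ergodicity gives $c_\theta=m_{0,e^{i\theta}}(\varphi)$.

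We have $f_j^{2k}(0)=P_jf_{j+1}^k(0)$ and $f_j^{2k-1}(0)=Q_jf_{j+1}^k(0)$. Therefore
$$m_{j,\zeta}=\tfrac12\,m_{j+1,\zeta^2}\circ L_{j,\zeta},\qquad L_{j,\zeta}\chi=\chi\circ P_j+\zeta\,\chi\circ Q_j .\tag{7}$$
Moreover $m_{j,\zeta}(\chi\circ f_j)=\zeta\,m_{j,\zeta}(\chi)$, and $m_{j,\zeta}(1)=0$ for $\zeta\ne1$.

Let $J=[-0.4,1]$. For large $j$ it contains $K_j$ and is mapped into itself by $P_j$ and $Q_j$. Write $f_j(x)=G_j(x^2)$, $\psi_j=G_j^{-1}$, and $I\chi(x)=\frac12\int_0^x(x-v)^2\chi(v)\,dv$.

Suppose that $\zeta\neq1$ and that $m=m_{j,\zeta}$ has $m(x)\ne0$. Put $\rho=m\circ I/m(x)\in C(J)^*$. Taylor's formula gives $m/m(x)=M_{j,\zeta,\rho}$, where
$$M_{j,\zeta,\rho}(\chi)=\chi'(0)+\omega\chi''(0)+\rho(\chi'''),\qquad\omega=\zeta\,\frac{\psi_j'(0)+\rho(\psi_j''')}{2-\zeta\psi_j''(0)}.\tag{8}$$
Indeed, $2\omega=m(x^2)/m(x)$. Since $x^2=\psi_j\circ f_j$, this equals $\zeta\,m(\psi_j)/m(x)$, and solving for $\omega$ gives (8).

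Formula (8) makes sense for all $|\zeta|\le1$ and all $\rho$ in the closed unit ball $\mathcal B$ of $C(J)^*$. With $M=M_{j+1,\zeta^2,\rho}$, define
$$\Lambda_{j,\zeta}(\rho)=M(L_{j,\zeta}x)=-a_j+\zeta M(Q_j),\qquad F_{j,\zeta}(\rho)=\frac{M\circ L_{j,\zeta}\circ I}{\Lambda_{j,\zeta}(\rho)}.\tag{9}$$

*Bounds on the fixed point.* Our only numerical input is Lanford's rigorous enclosure [13]. It states that $G(s)=1-s\sum_{i\ge0}b_i\big((s-1)/2.5\big)^i$, where $|b_0-1.399535|\le5\cdot10^{-6}$ and $(b_i)$ is within $\ell^1$-distance $2\cdot10^{-4}$ of
$$(1.39954,\,-0.37020,\,-0.10516,\,0.04689,\,-0.00657,\,-0.00092,\,0.00060,\,0,\,0,\ldots).$$
Thus $0.3995<a<0.3996$, and on $[0,1.001]$
$$-1.53\le G'\le-1.25,\qquad0<G''\le0.331,\qquad0<G'''\le0.162 .$$

Note that $Q^2=\psi(-ax)$. Evaluating the polynomial gives, each to within $3\cdot10^{-4}$,
$$\psi'(0)=-0.7416,\qquad\psi''(0)=0.1228,\qquad\psi''(0.16)=0.1090,$$
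$$Q(0)=0.8324,\quad Q'(0)=0.1780,\quad Q''(0)=-0.0263,\quad Q(-0.4)=0.7588,\quad Q'(-0.4)=0.1904 .$$

The inverse function formulas $\psi''=-G''/G'^3$ and $\psi'''=(3G''^2-G'G''')/G'^5$ give $\psi''\le0.17$ and $-0.18\le\psi'''<0$ on $J$. So $Y=Q^2$ satisfies $0.0172\le Y''\le0.0272$ and $0<Y'''\le0.0115$ on $J$.

We have $2QQ''=Y''-2Q'^2$ and $Q'\ge a/3.06$, whence $Q''<0$. Using also $2QQ'''=Y'''-6Q'Q''$, we obtain on $J$
$$0.758\le Q\le1,\quad0<Q'\le0.191,\quad-0.037\le Q''<0,\quad0<Q'''\le0.036 .\tag{10}$$

*Contraction.* We claim that there is $j_0$ such that, for $j_0\le j\le\infty$ and $|\zeta|\le1$,
$$F_{j,\zeta}(\mathcal B)\subset\mathcal B,\qquad\operatorname{Lip}F_{j,\zeta}\le0.8,\qquad0.17\le|\Lambda_{j,\zeta}|\le0.63\ \text{ on }\mathcal B.\tag{11}$$
We prove this for $j=\infty$ with room to spare. The same estimates then hold for large $j$ by $C^3$ convergence.

By (8), $|\omega|\le(0.742+0.18)/1.876<1/2$, and $\omega$ is $0.1$-Lipschitz in $\rho$. Hence
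$$|M(Q)-Q'(0)|\le0.0133+0.036<0.05.\tag{12}$$
So $0.171\le|\Lambda_{\infty,\zeta}|\le0.628$, and $\Lambda_{\infty,\zeta}$ is $0.039$-Lipschitz in $\rho$.

Now let $\|\chi\|_\infty\le1$ and $\Phi=I\chi$. The first two derivatives of $\Phi\circ P$ vanish at $0$, so $|M(\Phi\circ P)|\le a^3\|\rho\|\le0.064\|\rho\|$. For $\Psi=\Phi\circ Q$ we have
$$\Psi'=Q'\!\int_0^Q(Q-v)\chi\,dv,\qquad\Psi''=\int_0^Q\big[Q'^2+(Q-v)Q''\big]\chi\,dv,$$
$$\Psi'''=Q'^3\,\chi\circ Q+\int_0^Q\big[3Q'Q''+(Q-v)Q'''\big]\chi\,dv .$$

At $x=0$ the first formula gives $|\Psi'(0)|\le0.062$. The bracket in the second is positive there, so $|\Psi''(0)|\le Q'^2Q+Q''Q^2/2\le0.018$.

In the third bracket the two terms have opposite signs. For $A,A'\ge0$, convexity gives $\int_0^1|A-A'v|\,dv\le\max(A,A'/2)$. With (10) this yields $\|\Psi'''\|_\infty\le0.007+0.022=0.029$.

The numerator of $F$ in (9) therefore has norm at most
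$$0.064+0.062+0.009+0.029=0.164<0.171 .$$
Its Lipschitz constant in $\rho$ is at most $0.064+0.0018+0.029<0.095$. Thus $F(\mathcal B)\subset\mathcal B$ and $\operatorname{Lip}F\le(0.095+0.039)/0.171<0.8$, which proves (11).

*Proof of Theorem 2.* Write $\zeta_j=\zeta^{2^j}$. For $j_0\le j\le\infty$ set
$$\rho_j(\zeta)=\lim_{N\to\infty}F_{j,\zeta}\circ F_{j+1,\zeta_1}\circ\cdots\circ F_{j+N,\zeta_N}(0),\qquad\Lambda_j(\zeta)=\Lambda_{j,\zeta}\big(\rho_{j+1}(\zeta^2)\big),\tag{13}$$
and let $\Lambda=\Lambda_\infty$. By (11) the limit is uniform, so these functions are holomorphic in the disc.

The maps (9) are uniformly Lipschitz in $\zeta$. Therefore
$$\|\rho_j(\zeta)-\rho_j(\zeta')\|\le C\sum_i0.8^i\min(1,2^i|\zeta-\zeta'|)\le C|\zeta-\zeta'|^{1/4}.$$
From (9), $\rho_j(0)=0$ and $\Lambda(0)=-a$. From (12), $|\Lambda(1)|\le0.28<a$.

Next we compare $\Lambda_j$ with $\Lambda$. Let $\delta_j$ be the supremum over $i\ge j$ of the distance between $(a_i,Q_i,\psi_i)$ and $(a,Q,\psi)$ in $\mathbb R\times C^4\times C^4$. It is exponentially small in $j$. Let $\|\cdot\|_w$ be the norm dual to $C^1(J)$.

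If $\|\chi\|_{C^1}\le1$, then $L_{j,\zeta}I\chi$ is bounded in $C^4$ and lies within $C\delta_j$ of $L_{\infty,\zeta}I\chi$ in $C^3$. So for $\rho,\rho'\in\mathcal B$,
$$\|F_{j,\zeta}\rho-F_{\infty,\zeta}\rho'\|_w+|\Lambda_{j,\zeta}(\rho)-\Lambda_{\infty,\zeta}(\rho')|\le C_1\big(\|\rho-\rho'\|_w+\delta_j\big),$$
with $C_1\ge1$. Truncating (13) after $N$ steps gives $|\Lambda_j-\Lambda|\le C\big(0.8^N+(2C_1)^N\delta_j\big)$. Taking $N$ to be a small multiple of $j$ shows that $\sup|\Lambda_j-\Lambda|$ is exponentially small.

Now let $\zeta=e^{i\theta}$ have order $2^n$ with $n>j_0+1$, so that $\zeta_{n-1}=-1$. By (7),
$$m_{n-1,-1}(\chi)=\tfrac12\int(\chi\circ P_{n-1}-\chi\circ Q_{n-1})\,d\mu_n .$$
On $J$ we have $Q_{n-1}-P_{n-1}>1/2$, and $|(I\chi)'|\le\|\chi\|_\infty/2$. Hence $|m_{n-1,-1}(x)|\asymp1$, and the associated functional $\hat\rho_{n-1}$ has norm at most $1/2$.

By (7)–(9), (11) and downward induction, for $j_0\le j<n-1$ the functional $m_{j,\zeta_j}$ has the form (8) with $\hat\rho_j\in\mathcal B$, where
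$$\hat\rho_j=F_{j,\zeta_j}(\hat\rho_{j+1}),\qquad m_{j,\zeta_j}(x)=\tfrac12\Lambda_{j,\zeta_j}(\hat\rho_{j+1})\,m_{j+1,\zeta_{j+1}}(x)\ne0.\tag{14}$$
Contraction gives $\|\hat\rho_j-\rho_j(\zeta_j)\|\le2\cdot0.8^{\,n-1-j}$. These errors and $\sup|\Lambda_j-\Lambda|$ are both summable in $j$, and all multipliers are bounded below. Therefore
$$|m_{j_0,\zeta_{j_0}}(x)|\asymp2^{-n}\prod_{j<n}|\Lambda(\zeta_j)| .$$

Applying (7) a further $j_0$ times gives (5), with
$$b(\zeta)=M_{j_0,\zeta_{j_0},\rho_{j_0}(\zeta_{j_0})}\big(L_{j_0-1,\zeta_{j_0-1}}\cdots L_{0,\zeta}\,\varphi\big).$$
Finally, $b(0)=(\varphi\circ P_0\circ\cdots\circ P_{j_0-1})'(0)\ne0$. The finitely many lower levels are absorbed in the error term. ∎

*Proof of Theorem 1.* The function $h$ is Hölder, has zero mean, and satisfies $h(0)<0$ at the fixed point of the doubling map. It is therefore not cohomologous to a constant.

By the standard theory of Hölder potentials [14], $p$ is analytic, $p(0)=p'(0)=0$, $p''>0$, and $\int e^{\beta S_n}dy\asymp e^{np(\beta)}$. Moreover $S_n/n\to0$ almost everywhere, and $S_n/\sqrt n$ is asymptotically Gaussian with variance $p''(0)$. So (b) follows from (a).

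Put $A_n(y)=2^{-(2+\eta)n}e^{2S_n(y)}$. By Theorem 2:

- $c\le A_{n+1}/A_n\le1/4$;
- $A_n(y)\asymp A_n(y')$ whenever $d(y,y')=O(2^{-n})$;
- an atom at a point $\theta$ of level $n$ has mass at most $CA_n(\theta)$.

The ball $B(y,2^{-n})$ contains $O(2^{m-n})$ points of level $m\ge n$, each of mass at most $C4^{n-m}A_n(y)$. Summing over $m$,
$$\sigma\big(B(y,2^{-n})\cap\{\text{level}\ge n\}\big)\le CA_n(y).\tag{15}$$

(a) By Borel–Cantelli, almost every $y$ is at distance at least $c(y)2^{-m}(m+1)^{-2}$ from every point of level $m$, for all $m$. Then $B(y,2^{-n})$ contains only levels above $n-2\log_2(n+1)-C(y)$. Applying (15) at that level gives
$$\sigma_n(y):=\sigma(B(y,2^{-n}))\le C(y)(n+1)^CA_n(y).\tag{16}$$
Splitting the circle into dyadic annuli, with $\sigma_0$ understood as the total mass, we have
$$\Sigma(2^{-n},y)\le C\sum_{i=0}^n2^{-5(n-i)}\sigma_i(y).\tag{17}$$

Since $p(\beta)=o(\beta)$, there is $\beta>0$ such that the set $\{|S_m|>0.1m+R\}$ has measure at most $Ce^{-\beta R}$ for all $m$ and $R\ge0$. Doubling preserves Lebesgue measure. So by Borel–Cantelli, for almost every $y$ and all large $n$,
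$$|S_n-S_i|\le0.1(n-i)+(3/\beta)\log n,\qquad0\le i\le n .$$
Because $2+\eta+0.2/\log2<5$, the bounds (16) and (17) give $\Sigma(2^{-n},y)\le C(y)n^CA_n(y)$.

For the lower bound, $b$ is a nonzero bounded holomorphic function, so $b(e^{iy})\ne0$ for almost every $y$. The ball $B(y,\ell/2)$ contains a point of level $n+5$. For large $n$, (5) shows that its mass is at least $c(y)A_n(y)$. The Lemma now gives (a).

(c) Let $\Delta(q)=(2+\eta)q-p(2q)/\log2$, so that $\int A_n^q\,dy\asymp2^{-n\Delta(q)}$. By the Lemma it suffices to show that the $q$-th moments of $\sigma(B(y,\ell/2))$ and of $\Sigma(\ell,y)$ both have exponent $\min(1,\Delta)$.

A single atom gives the lower bound $c\ell$. On a dyadic arc $\mathcal I$ where $|b|$ is bounded below, the preceding paragraph gives the lower bound $c\int_{\mathcal I}A_n^q\,dy$. This is $\asymp2^{-n\Delta}$, since a fixed iterate of the doubling map sends $\mathcal I$ onto the circle.

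For the upper bound let first $q\le1$. Subadditivity of $s\mapsto s^q$ and (15) give
$$\int\sigma_n^q\,dy\le C2^{-n\Delta}+C2^{-n}\sum_{m<n}2^{m(1-\Delta)}\le C(n+1)2^{-n\min(1,\Delta)}.$$
Since $p\ge0$, we have $\Delta<5q$, so (17) transfers this bound to $\Sigma$. If $q>1$, then $\int\Sigma^q\,dy\le C\int\Sigma\,dy\le C\ell$, while $\Delta\ge2q>1$ because $A_n\le4^{-n}$. ∎

*Proof of Theorem 3.* (a) Up to a constant factor, $\varphi=|x|^\gamma$, and $L_{j,\zeta}\varphi=a_j^\gamma\varphi+\zeta Q_j^\gamma$. Put $\pi_j=2^{-j}(a_0\cdots a_{j-1})^\gamma\asymp(2\alpha^\gamma)^{-j}$. For $\theta$ of level $n$, iterating (7) gives
$$c_\theta=\pi_{n-1}\,m_{n-1,-1}(\varphi)+\tfrac12\sum_{j=0}^{n-2}\pi_j\,\zeta_j\,m_{j+1,\zeta_j^2}(Q_j^\gamma).$$

The first term does not depend on $\theta$. For large $n$ its modulus is $\asymp\pi_n$, because $|P_{n-1}|\le0.4$ and $Q_{n-1}\ge0.75$ on $J$.

The functions $Q_j^\gamma$ are bounded in $C^3$. By (11) and (14), the $j$-th term of the sum is at most
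$$C\pi_j\,0.315^{\,n-j}\le C\pi_n(0.63\,\alpha^\gamma)^{n-j},$$
and $0.63\sqrt\alpha<1$. Hence $|c_\theta|\le C\pi_n$.

Now average over the points of level $n$ in a half-open arc of length $2\pi2^{N-n}$. For $n-N\le j\le n-2$, the values $\zeta_j$ and $-\zeta_j$ occur equally often, so the $j$-th term averages to zero. If $N$ is a large constant, the remaining terms of the sum are smaller than half the first term.

Every such arc therefore contains an atom with $|c_\theta|\ge c\pi_n$. The argument (15)–(17) now applies with $A_n=2^{-(2+\gamma\eta)n}$, and the Lemma gives the result.

(b) By the Lemma, (17) and Minkowski's inequality,
$$\int\varepsilon_\ell^2\,dy\asymp\ell^{-2}\int\sigma(B(y,\ell))^2dy\asymp\sum_{|j|\le1/\ell}C(j)^2 .$$
The last step is Parseval's identity, with the indicator of the ball majorized by a multiple of the Fejér kernel for the upper bound.

The series $\sum\varphi_n\zeta^n$ is the kneading series of $T$ [15]. At $r_\infty$ it equals $\prod_j(1-\zeta^{2^j})$, so $(\varphi_n)$ is the Thue–Morse sequence. For this sequence $\sum_{j\le N}C(j)^2=N^{\log_2((1+\sqrt{17})/4)+o(1)}$ [16].

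At the accumulation point of period tripling the series is $\prod_j(1-\zeta^{3^j}-\zeta^{2\cdot3^j})$. Then $\sigma$ is the Riesz product $\prod_j\big(1-\frac23\cos(2\cdot3^j\theta)\big)$ [17]. Its nonzero Fourier coefficients are $C(2\sum\epsilon_j3^j)=(-1/3)^{\sum|\epsilon_j|}$, with $\epsilon_j\in\{0,\pm1\}$. Hence $\sum_{|j|<3^n}C(j)^2=(11/9)^n$. ∎
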